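# A short, self-contained proof of the Pagès–Rey theorem on invariant distributions of Feller processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès and Rey showed that the weighted empirical measures of a decreasing-step approximation of a Feller process are almost surely tight and have invariant limit points. We derive their theorem from one averaging lemma, without the Echeverría–Weiss theorem. The stationary process which that theorem supplies is obtained instead by observing the simulated trajectory from a random time. The printed statement needs four corrections, and we give a counterexample for each.

## 1. Previous results and what is new

The algorithm is due to Lamberton and Pagès [LP], who treated Euler schemes of diffusions. Lemaire [Le] and Panloup [Pa] extended it. The general result is the main theorem of Pagès and Rey [PR], namely Theorems 2.3 and 2.4 of the arXiv version, whose numbering we follow. It is restated and applied in [PR2].

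The simplest proof of it that I know is the original one. It uses Abel summation, Chow's theorem and Kronecker's lemma, once for tightness and once for identification. A long localization argument handles the discretization error. It ends with the Echeverría–Weiss theorem [EK, Theorem 4.9.17], whose proof constructs auxiliary stationary chains by the Hahn–Banach theorem and passes to a limit.

Pagès and Panloup [PP, Theorem 2] obtain invariance without Echeverría–Weiss. However, they assume pathwise convergence of the scheme and further conditions on the steps, so their result does not give the theorem of [PR].

We make three simplifications.

1. **One lemma does all the averaging.** It is applied to a Lyapunov function, to a test function, and to a test function multiplied by a functional of the past.
2. **The localization along the trajectory disappears.** The elaborate consistency hypothesis of [PR] implies convergence of the generators in a weighted supremum norm. Only this convergence is needed.
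3. **Echeverría–Weiss disappears.** If the test functions form a core, a classical semigroup identity suffices. Otherwise, the third application of the lemma produces the stationary solution directly. The test functions need not form an algebra, as they must in [EK, Theorem 4.9.17].

The only martingale result used is the convergence of nonnegative supermartingales. Section 5, which is unnecessary for a core, also uses Kolmogorov's extension theorem and the fact that a process continuous in probability has a measurable modification. We do not revisit the verification of the hypotheses for particular schemes in [PR, Section 3].

Summation by parts and the Lyapunov argument come from [LP, PR]. The martingale strong law inside our lemma is Chow's (see [HH, Chapter 2]), and we prove it by the method of Robbins and Siegmund [RS]. Averaging over time shifts is the Krylov–Bogolyubov idea, applied to these schemes in [PP]. Like [BKR], we work with solutions that are continuous in probability, which avoids the Skorokhod topology.

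## 2. Statement

Let $E$ be a locally compact separable metric space. Let $(P_t)$ be the semigroup of a Feller process on $E$, with generator $A$, and let $D\subset\mathcal D(A)$ be dense in $C_0(E)$. We write $\|\cdot\|$ for the supremum norm.

The steps $\gamma_n>0$ and weights $\eta_n\ge0$, with $\eta_1>0$, satisfy
$$\gamma_n\to0,\qquad \Gamma_n=\sum_{k=1}^n\gamma_k\to\infty,\qquad H_n=\sum_{k=1}^n\eta_k\to\infty .$$
Put $w_n=\eta_n/\gamma_n$ and $w_0=0$. Let $(X_n)_{n\ge0}$ be a Markov chain on $E$, with natural filtration $(\mathcal F_n)$, whose $n$-th transition kernel is $Q_n$. Set
$$A_n=\frac{Q_n-I}{\gamma_n},\qquad \nu_n=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{X_{k-1}},\qquad L_nf=\frac1{H_n}\sum_{k=1}^n\eta_kA_kf(X_{k-1}).$$
A *limit point* is a probability measure that is a weak subsequential limit of $(\nu_n)$.

### Hypotheses

**Noise $(\mathrm N_f)$.** Each $Q_n|f|$ is finite and, for some $\rho\in[1,2]$,
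$$\sum_n\Big(\frac{w_n}{H_n}\Big)^\rho\,\mathbb E\big[|f(X_n)-Q_nf(X_{n-1})|^\rho\mid\mathcal F_{n-1}\big]<\infty\quad\text{a.s.}$$

**Weights $(\mathrm S_u)$.** Almost surely, $\sum_n(w_n-w_{n-1})_+\,u(X_{n-1})/H_n<\infty$.

**Weights $(\mathrm S)$.** We have $\sum_{k\le n}(w_k-w_{k-1})_+=o(H_n)$.

**Mean reversion $(\mathrm R)$.** We are given $v_*,\alpha>0$, $\beta\in\mathbb R$, $s\ge1$, and Borel functions $V:E\to[v_*,\infty)$ and $\psi,\phi:[v_*,\infty)\to[0,\infty)$, with $\psi$ locally bounded, such that
$$\lim_{x\to\infty}V(x)=\infty,\qquad \liminf_{y\to\infty}\phi(y)>\frac\beta\alpha,\qquad \lim_{y\to\infty}\frac{\phi(y)\psi(y)^{1/s}}y=\infty .$$
Each $Q_n(\psi(V))$ is finite and, for all large $n$,
$$A_n(\psi(V))\le\frac{\psi(V)}V\,(\beta-\alpha\phi(V))\quad\text{on }E.$$
Under (R) we write $u=\psi(V)^{1/s}$ and $W=u\,\phi(V)/V$.

**Consistency $(\mathrm C_f)$.** For all $n$ and $x$,
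$$|A_nf(x)-Af(x)|\le\sum_{i=1}^q g_i(x)\int\Lambda_i(x,\gamma_n,z)\,\pi(dz).$$
Here the $g_i\ge0$ are Borel with $\sup_n\nu_n(g_i)<\infty$ a.s., and $\pi$ is a measure on an auxiliary space. The $\Lambda_i\ge0$ are measurable and bounded by a $\pi$-integrable function of $z$ alone. For each $i$, one of the following holds for $\pi$-almost every $z$:

- **(I)** $\Lambda_i(\cdot,\gamma,z)\to0$ uniformly on compact sets as $\gamma\to0$, and $\lim_{x\to\infty}\sup_{\gamma\le\gamma_*(z)}\Lambda_i(x,\gamma,z)=0$ for some $\gamma_*(z)>0$.
- **(II)** $g_i\Lambda_i(\cdot,\gamma,z)\to0$ uniformly on $E$ as $\gamma\to0$.

In the notation of [PR], $(\mathrm N_f)$ follows at once from $\mathcal{GC}$ and $\mathcal{SW}_{\mathcal I}$, and $(\mathrm S_u)$ is $\mathcal{SW}_{\mathcal{II}}$. Condition (S) follows from their assumption $\sum_{k\le n}|w_{k+1}-w_k|=o(H_n)$. Condition (R) collects the Lyapunov hypotheses of their Theorem 2.3B, and $(\mathrm C_f)$ is $\mathcal E$. We do not need their assumptions that $\phi$ is continuous and sublinear, or that the $g_i$ are locally bounded.

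### Results

**Theorem 1.**

**(a)** If a Borel function $u\ge0$ satisfies $(\mathrm N_u)$ and $(\mathrm S_u)$, then $\liminf_n L_nu\ge0$ a.s. In particular, $\sup_n(-L_nu)<\infty$ a.s.

**(b)** Assume (R). On the event $\{\sup_n(-L_nu)<\infty\}$, we have $\sup_n\nu_n(W)<\infty$, and $(\nu_n)$ is tight.

**(c)** If (S) holds and a bounded Borel function $f$ satisfies $(\mathrm N_f)$, then $L_nf\to0$ a.s.

**(d)** Suppose that each $f\in D$ satisfies $(\mathrm C_f)$ and $L_nf\to0$ a.s. Then, almost surely, $\nu_n(Af)\to0$ for all $f\in D$. If $D$ is a core for $A$, then almost surely every limit point is invariant.

**(e)** Assume (R), and that $(P_t)$ has a unique invariant distribution $\nu$. On the event that $\sup_n\nu_n(W)<\infty$ and all limit points are invariant, $\nu_n(h)\to\nu(h)$ for every continuous $h$ that is $o(W)$ at infinity.

A *solution of the martingale problem* for $(A,D)$ is a measurable $E$-valued process $Z$, continuous in probability, such that
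$$f(Z_t)-\int_0^tAf(Z_v)\,dv$$
is a martingale in the completed natural filtration of $Z$ for every $f\in D$. *Uniqueness* means that, among solutions, the law of $Z_0$ determines the law of each $Z_t$.

**Theorem 2.** Assume (S), and $(\mathrm N_f)$ and $(\mathrm C_f)$ for every $f\in D$. Almost surely, every limit point is the marginal law of a stationary solution of the martingale problem for $(A,D)$. If uniqueness holds, every limit point is therefore invariant for $(P_t)$.

### Comparison with the printed statement

Parts (a), (b) and (c) give Theorems 2.3A, 2.3B and 2.4A of [PR]. Parts (d) and (e), with Theorem 2, give Theorem 2.4B. There are four corrections, and Section 6 shows that the printed statement is false on each point.

1. **Density of $D$ does not imply invariance.** From density alone, Theorem 2 obtains the stationary solution for which [PR] invoke Echeverría–Weiss. Identifying that solution with the given Feller process requires a further hypothesis, such as uniqueness or the core property.
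2. **The function $\psi$ is assumed locally bounded.** The proof in [PR] uses this without stating it.
3. **The null set in (c) may depend on $f$.** If the consistency hypothesis also holds, with $g_i$ independent of $f$, then (d) and formula (2) below give a common null set.
4. **In $\mathcal{SW}_{\mathcal I}$ we read $g(X_{n-1})$ for $g(X_n)$.** The proofs in [PR] do the same.

## 3. The averaging lemma

**Lemma.** Let $(U_k)_{k\ge0}$ be real and adapted, with $\mathbb E[|U_k|\mid\mathcal F_{k-1}]<\infty$. Write
$$b_k=\mathbb E[U_k\mid\mathcal F_{k-1}]-U_{k-1},\qquad \xi_k=U_k-U_{k-1}-b_k,\qquad B_n=\frac1{H_n}\sum_{k\le n}w_kb_k .$$
Suppose that, for some $\rho\in[1,2]$, the variables $c_k=(w_k/H_k)^\rho\,\mathbb E[|\xi_k|^\rho\mid\mathcal F_{k-1}]$ are a.s. summable.

1. If $U_k\ge0$ for all $k$ and $\sum_{k\le n}(w_k-w_{k-1})_+U_{k-1}=o(H_n)$ a.s., then $\liminf B_n\ge0$ a.s.
2. If $|U_k|\le C$ for a constant $C$ and (S) holds, then $B_n\to0$ a.s.

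*Proof.* Part 2 is part 1 applied to $C\pm U_k$. For part 1, put $M_0=0$ and $M_n=H_n^{-1}\sum_{k\le n}w_k\xi_k$. Summation by parts gives
$$B_n=\frac{w_nU_n}{H_n}-\frac1{H_n}\sum_{k\le n}(w_k-w_{k-1})U_{k-1}-M_n ,$$
so it suffices to show that $M_n\to0$.

With $\theta_n=\eta_n/H_n$, we have $M_n=(1-\theta_n)M_{n-1}+w_n\xi_n/H_n$. The function $\chi(z)=\sqrt{1+z^2}-1$ is convex, vanishes at $0$, and has $|\chi'|\le1$ and $\chi''\le1$. Hence $\chi(z+y)\le\chi(z)+\chi'(z)y+2|y|^\rho$, and
$$\mathbb E[\chi(M_n)\mid\mathcal F_{n-1}]\le(1-\theta_n)\chi(M_{n-1})+2c_n .$$
Thus, for each positive integer $m$, the process
$$2m+\chi(M_n)+\sum_{k\le n}\big(\theta_k\chi(M_{k-1})-2c_k\big),$$
stopped at the first $n\ge0$ with $c_1+\dots+c_{n+1}>m$, is a nonnegative supermartingale. It therefore converges a.s. Since it is never stopped when $m\ge\sum c_k$, almost surely $\chi(M_n)$ converges and $\sum\theta_k\chi(M_{k-1})<\infty$.

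Finally $\sum\theta_k=\infty$, because $\sum_{n<k\le N}\theta_k\ge1-H_n/H_N$. So $\chi(M_n)\to0$. ∎

## 4. Proof of Theorem 1

**(a) and (c).** For $U_k=f(X_k)$ we have $B_n=L_nf$, so (c) is part 2 of the lemma. For (a), take $U_k=u(X_k)$ and put $a_k=(w_k-w_{k-1})_+U_{k-1}$. By $(\mathrm S_u)$ and dominated convergence,
$$\frac1{H_n}\sum_{k\le n}a_k=\sum_{k\le n}\frac{a_k}{H_k}\cdot\frac{H_k}{H_n}\longrightarrow0,$$
so part 1 applies.

**(b).** Choose $\alpha'\in(0,\alpha)$ with $\alpha'\phi(y)\ge\beta$ for all large $y$. Since $\psi$ is locally bounded,
$$C=\sup_{y\ge v_*}\frac{\psi(y)^{1/s}}y\,(\beta-\alpha'\phi(y))_+<\infty .$$
Integrate the inequality $s(z-1)\le z^s-1$, with $z=u(y)/u(x)$, against $Q_n(x,dy)$. For large $n$, (R) then gives
$$sA_nu\le\frac uV(\beta-\alpha\phi(V))\le C-(\alpha-\alpha')W .$$
This also holds where $u=0$, since there (R) forces $A_nu=0$. Averaging along the trajectory,
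$$(\alpha-\alpha')\,\nu_n(W)\le C-sL_nu+O(1/H_n).$$
This proves the bound. Tightness follows because $W\to\infty$ at infinity.

**(d).** Suppose $(\mathrm C_f)$ holds, and put $g=1+\sum_ig_i$. We claim that
$$\delta_n:=\|(A_nf-Af)/g\|\longrightarrow0. \tag{1}$$
In case (I), $\Lambda_i(\cdot,\gamma,z)\to0$ uniformly on all of $E$: for $\gamma\le\gamma_*(z)$ it is less than any given $\varepsilon$ outside a compact set, and it tends to $0$ uniformly on that set. So in both cases $(g_i/g)\Lambda_i(\cdot,\gamma,z)\to0$ uniformly. Since $g_i/g\le1$, dominated convergence in $z$ gives $|A_nf-Af|(x_n)/g(x_n)\to0$ for every sequence $(x_n)$. This is (1).

For every $m$, the upper limit of $H_n^{-1}\sum_{k\le n}\eta_k\delta_kg(X_{k-1})$ is at most $\sup_{k\ge m}\delta_k\cdot\sup_n\nu_n(g)$. Hence
$$\frac1{H_n}\sum_{k\le n}\eta_k\,|A_kf-Af|(X_{k-1})\longrightarrow0\quad\text{a.s.} \tag{2}$$
Thus $\nu_n(Af)\to0$ a.s. for each $f\in D$.

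As $C_0(E)^2$ is separable, $D$ has a countable subset $D'$ that is dense in $D$ for the norm $\|f\|+\|Af\|$. Almost surely the convergence holds for all $f\in D'$, and then for all $f\in D$.

If $D$ is a core, every limit point $\nu$ therefore satisfies $\nu(Af)=0$ for all $f\in\mathcal D(A)$. It is invariant, because for $h\in C_0(E)$,
$$P_th-h=A\int_0^tP_vh\,dv .$$

**(e).** The sequence $(\nu_n)$ is tight and its only limit point is $\nu$, so it converges weakly to $\nu$. Let $C=\sup_n\nu_n(W)$ and $\varepsilon>0$. For large $m$, the truncation $h_m$ of $h$ at $\pm m$ satisfies $|h-h_m|\le\varepsilon W$ everywhere. The nonnegative continuous function $|h-h_m|$ has integral at most $\varepsilon C$ under every $\nu_n$, and hence under $\nu$. So $\limsup|\nu_n(h)-\nu(h)|\le2\varepsilon C$. ∎

## 5. Proof of Theorem 2

Put $Y_r=X_{k-1}$ for $r\in[\Gamma_{k-1},\Gamma_k)$, and $Y_r=X_0$ for $r<0$. Let $p_n$ be the probability density equal to $w_k/H_n$ on $[\Gamma_{k-1},\Gamma_k)$ for $k\le n$, and to $0$ elsewhere. Write
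$$\langle F(r)\rangle_n=\int F(r)p_n(r)\,dr,\qquad\text{so that}\qquad \nu_n(h)=\langle h(Y_r)\rangle_n .$$
The step function $p_n$ has total variation $\tau_n=2H_n^{-1}\sum_{k\le n}(w_k-w_{k-1})_+$, which tends to $0$ by (S). So these averages are asymptotically shift invariant:
$$|\langle F(r+t)\rangle_n-\langle F(r)\rangle_n|\le|t|\,\tau_n\|F\| . \tag{3}$$

**Step 1: the martingale identity.** Let $D'$ be the countable set of Section 4. Fix $f\in D'$, $t>0$, and a finite product
$$G(r)=\prod_i h_i(Y_{r-t_i}),\qquad h_i\in D',\quad t_i\in\mathbb Q\cap[0,\infty).$$
The function $\Phi(r)=\int_0^tG(r-v)\,dv$ is bounded and Lipschitz, with deterministic constants. Also $\Phi(\Gamma_k)$ is $\mathcal F_{k-1}$-measurable, since it depends only on the path of $Y$ strictly before $\Gamma_k$.

Take $U_k=\Phi(\Gamma_k)f(X_k)$ in the lemma. Then $\xi_k=\Phi(\Gamma_k)\big(f(X_k)-Q_kf(X_{k-1})\big)$, so part 2 applies by $(\mathrm N_f)$, and $B_n\to0$ a.s. Since $\Phi'(r)=G(r)-G(r-t)$ almost everywhere,
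$$b_k=\int_{\Gamma_{k-1}}^{\Gamma_k}\Big[\Phi(\Gamma_k)A_kf(Y_r)+\big(G(r)-G(r-t)\big)f(Y_r)\Big]dr .$$
In $B_n$ we may replace $A_k$ by $A$, by (2). We may then replace $\Phi(\Gamma_k)$ by $\Phi(r)$, since they differ by $O(\gamma_k)$. This gives
$$\Big\langle\int_0^tG(r-v)Af(Y_r)\,dv+G(r)f(Y_r)-G(r-t)f(Y_r)\Big\rangle_n\longrightarrow0 .$$
Shifting the first term by $v$ and the last by $t$, using (3), we obtain
$$\Big\langle G(r)\Big[f(Y_{r+t})-f(Y_r)-\int_0^tAf(Y_{r+v})\,dv\Big]\Big\rangle_n\longrightarrow0\quad\text{a.s.} \tag{4}$$

There are countably many pairs $(f,G)$. By Fubini's theorem, almost every trajectory satisfies (4) for all these pairs and all $t$ in a set $T\subset(0,\infty)$ of full Lebesgue measure. Fix such a trajectory. No further null set will be discarded.

**Step 2: continuity in time.** Take $G(r)=f(Y_r)$ in (4). By (3) and the identity $(b-a)^2=b^2-a^2-2a(b-a)$,
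$$\limsup_n\big\langle(f(Y_{r+t})-f(Y_r))^2\big\rangle_n\le2t\,\|f\|\,\|Af\|,\qquad t\in T .$$
Every $t>0$ is a sum of two elements of $T$. By (3) again, the bound therefore holds for every $t>0$, with $4$ in place of $2$.

Enumerate $D'=\{f_1,f_2,\dots\}$. Since $D'$ is dense in $C_0(E)$, the metric
$$d(x,y)=\sum_j2^{-j}\min\{1,|f_j(x)-f_j(y)|\}$$
induces the topology of $E$. By Cauchy–Schwarz and (3), for all real $t,t'$,
$$\limsup_n\langle d(Y_{r+t},Y_{r+t'})\rangle_n\le\kappa(|t-t'|), \tag{5}$$
where $\kappa(t)=\sum_j2^{-j}\min\{1,2\sqrt{t\|f_j\|\|Af_j\|}\}$ tends to $0$ with $t$.

**Step 3: the limit.** Suppose $\nu_n\Rightarrow\nu$ along a subsequence. Regard $(Y_{r+t})_{t\in\mathbb R}$ as a process on the probability space $(\mathbb R,p_n(r)dr)$. By (3), each of its one-dimensional laws converges to $\nu$ along the subsequence, so its finite-dimensional laws are tight.

Pass to a further subsequence along which these laws converge at all rational times. They then converge at all real times: test against bounded $d$-Lipschitz functions, and use (5) to approximate real times by rational ones.

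Kolmogorov's theorem gives a process $(Z_t)_{t\in\mathbb R}$ with the limiting laws. It has marginal $\nu$, is stationary by (3), and is continuous in probability by (5). Take a measurable modification. By dominated convergence in $v$, (4) becomes
$$\mathbb E\Big[\prod_ih_i(Z_{-t_i})\Big(f(Z_t)-f(Z_0)-\int_0^tAf(Z_v)\,dv\Big)\Big]=0 .$$
By continuity and density, this holds for all $t,t_i\ge0$, $h_i\in C_0(E)$ and $f\in D$. So the expression in parentheses has conditional mean zero given $(Z_v)_{v\le0}$. The time integral is adapted, being an $L^1$ limit of Riemann sums. By stationarity, $(Z_t)_{t\ge0}$ solves the martingale problem.

The Feller process started from $\nu$ is also a solution, by Dynkin's formula. Under uniqueness, $\nu P_t$ is therefore the law of $Z_t$, which is $\nu$. ∎

## 6. The four corrections are necessary

These examples are not used in the proofs. They are numbered as in Section 2. In the first three, $\eta_n=\gamma_n=1/n$.

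**1. Density does not imply invariance.** Take the unit-speed rotation of $E=\mathbb R/\mathbb Z$, so that $Af=f'$. Let $D=\{f\in C^\infty:f'(0)=0\}$, which is a dense algebra. With $|x|$ denoting the distance to $0$, put
$$Q_\gamma f(x)=f\big(x+\min\{\gamma,|x|\}\big).$$
Treating $|x|\ge\gamma$ and $|x|<\gamma$ separately gives $\|(Q_\gamma f-f)/\gamma-f'\|\le3\gamma\|f''\|$ for $f\in D$. The chain is deterministic, so the noise conditions are trivial. Condition (R) holds with $V=1$, $\psi(y)=\phi(y)=y$ and $\alpha=\beta=s=1$.

Thus all hypotheses of [PR] hold. But $X_0=0$ gives $\nu_n=\delta_0$ for all $n$, whereas the only invariant distribution is Lebesgue measure.

**2. Local boundedness of $\psi$ cannot be omitted.** Take $E=[0,1]$, $Q_\gamma f(x)=f(e^{-\gamma}x)$, $X_0=1$ and $V(x)=1+x$. Let $\psi(y)=1/(y-1)$ on $(1,2]$ and $\psi(y)=y$ elsewhere. Take $\phi(y)=y$, $\alpha=s=1$ and $\beta=6$. Then
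$$0\le A_nu\le2u\le u(6-V)/V,$$
so the printed hypotheses of Theorem 2.3 hold. But $W(X_n)=e^{\Gamma_n}$, so $\nu_n(W)\to\infty$.

**3. The null set in (c) depends on $f$.** Let $E=\{-1,0,1\}^{\{1,2,\dots\}}$ with the metric $d(x,y)=1/\min\{k:x_k\ne y_k\}$. Let $A=0$, and let $D$ consist of the Lipschitz functions. Start at $0$, and at step $n$ replace coordinate $n$ by a fair random sign.

The $n$-th noise term of $f\in D$ is at most $\mathrm{Lip}(f)/n$ in absolute value, so the hypotheses of Theorem 2.4A hold with $\rho=2$. Given the trajectory, let $f$ be the distance to $\{X_0,X_1,\dots\}$. Then $f(X_{n-1})=0$ and $Q_nf(X_{n-1})=1/(2n)$. Hence $L_nf=1/2$ for every $n$.

**4. The index in $\mathcal{SW}_{\mathcal I}$ matters.** Condition $\mathcal{GC}$ bounds the conditional $\rho$-th moment of the $n$-th noise term by $C\epsilon(\gamma_n)g(X_{n-1})$. The printed $\mathcal{SW}_{\mathcal I}$ is
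$$\sum_n(w_n/H_n)^\rho\,\epsilon(\gamma_n)\,g(X_n)<\infty\quad\text{a.s.}$$
Let $\eta_n=\gamma_n$ equal $1/n$ for odd $n$ and $1/n^2$ for even $n$, and put $a_n=H_n\log(e+H_n)$. For odd $n$, take independent variables $\zeta_n$, equal to $a_n$ with probability $\gamma_n/a_n$ and to $0$ otherwise.

On $E=[0,\infty)$, start at $0$. At odd steps add $1+\zeta_n$. At even steps apply $x\mapsto(x-1-a_{n-1})_+$, which returns the chain to $0$.

For $u(x)=1+x$, the printed hypotheses of Theorem 2.3A hold with $\rho=1$, $\epsilon(\gamma)=\gamma$ and $g=\mathbf 1_{\{0\}}$. Since $\sum_{n\text{ odd}}\gamma_n/a_n=\infty$, almost surely $\zeta_n=a_n$ infinitely often. For even $n$ we have $-L_nu\ge\zeta_{n-1}/H_n-1$, so $\sup_n(-L_nu)=\infty$ a.s.
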